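\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{condition}[thm]{Condition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\tfM}{\widetilde{\mathfrak M}}
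\newcommand{\tP}{\widetilde{P}}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\SheafEnd}{{\mathcal E}nd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{A global Torelli theorem for hyperholomorphic sheaves without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible holomorphic symplectic manifold with a marking $\eta$, and let $E$ be a slope-stable hyperholomorphic reflexive sheaf of Azumaya algebras over $X^d$ whose Brauer class is topologically trivial. We construct the moduli space of such triples $(X,\eta,E)$ and prove a global Torelli theorem for it. The period map sends each connected component onto the Hodge locus of $c_2(E)$, and its very general fiber is connected. Over every period in that locus, the members of the component which are stable for a generic K\"ahler class form a non-empty connected space. The homeomorphism type of this space is constant, and its irreducible components have no monodromy.

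Markman and Mehrotra treated infinitesimally rigid sheaves with prescribed singularities and monodromy invariant $c_2$, conditionally on a conjecture. We need none of these assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an {\em irreducible holomorphic symplectic manifold}: a compact K\"ahler manifold with trivial fundamental group, whose holomorphic $2$-forms are the multiples of one symplectic form. The Beauville-Bogomolov-Fujiki form makes $H^2(X,\ZZ)$ a lattice of signature $(3,b_2(X)-3)$. Fix such a lattice $\Lambda$. Let $\fM_\Lambda$ be the moduli space of marked pairs $(X,\eta)$ and
\[
P:\fM_\Lambda\rightarrow \Omega:=\{x\in\PP(\Lambda_\CC) : (x,x)=0,\ (x,\bar x)>0\}
\]
the period map. We regard a period $x$ also as an oriented positive definite plane in $\Lambda_\RR$, and set $\Lambda^{1,1}(x):=\Lambda\cap x^\perp$. Verbitsky proved that $P$ is generically injective on every connected component \cite{V-torelli,Hu}. Markman and Mehrotra \cite{MM} extended this to triples $(X,\eta,E)$, for certain rigid sheaves $E$ over a power $X^d$. We prove a Torelli theorem for sheaves which may have moduli and arbitrary singularities.

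Fix positive integers $d$ and $r$. As in \cite{MM}, an {\em Azumaya algebra of rank $r$} is a sheaf $E$ of algebras which is locally the endomorphism algebra of a reflexive sheaf of rank $r$. Outside an analytic set of codimension $\geq 3$ it defines a $PGL(r)$-bundle. The obstruction to lifting that bundle to $SL(r)$ is the {\em characteristic class} of $E$ in $H^2(X^d,\mu_r)$. If the cocycle $\theta$ represents this class, then $E\cong\SheafEnd(F)$ for a $\theta$-twisted reflexive sheaf $F$ with trivial determinant. The sheaf $F$ is unique up to isomorphism, because the Picard group of $X^d$ is torsion free.

\begin{defi}
Let $\omega$ be a K\"ahler class on $X$ and $\tilde\omega$ the sum of its $d$ pullbacks to $X^d$. The algebra $E$ is {\em $\omega$-stable}, if every non-zero subsheaf of $F$ of rank less than $r$ has negative $\tilde\omega$-degree. It is {\em $\omega$-stable hyperholomorphic}, if in addition $c_2(E)$ is of type $(2,2)$ on $X_t^d$, for every fiber $X_t$ of the twistor family of $\omega$.
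\end{defi}

\begin{condition}\label{cond}
$E$ is an Azumaya algebra of rank $r$ over $X^d$, and
\begin{enumerate}
\item\label{cond-integral} its characteristic class is the reduction of a class in $H^2(X^d,\ZZ)$;
\item\label{cond-stable} it is $\omega$-stable hyperholomorphic for some K\"ahler class $\omega$ on $X$.
\end{enumerate}
\end{condition}

Part (\ref{cond-integral}) says that the Brauer class is topologically trivial. It is automatic if $H^3(X,\ZZ)$ is torsion free, and it is needed only for the construction of the moduli space.

There is a universal family over $\fM_\Lambda$ \cite[Theorem 1.1]{M-universal}. Let $\tfM_\Lambda$ be the set of triples $(X,\eta,E)$, where $(X,\eta)$ is a fiber of this family and $E$ is an isomorphism class of algebras over $X^d$ satisfying Condition \ref{cond}. We do not divide by the finite group of automorphisms of $(X,\eta)$. The connectedness and uniqueness statements below pass to that quotient.

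\begin{thm}\label{thm-existence}
The set $\tfM_\Lambda$ is a reduced, possibly non-Hausdorff, complex space over $\fM_\Lambda$, whose charts are the reduced universal deformation spaces of the twisted sheaves $F$. Each connected component $\tfM^0_\Lambda$ determines a subspace $V\subset\Lambda_\RR$ of signature $(3,\dim V-3)$, such that the locus of periods at which $c_2(E)$ is of type $(2,2)$ is $\Omega_V:=\Omega\cap\PP(V_\CC)$.
\end{thm}

If $c_2(E)$ is invariant under a finite index subgroup of the monodromy group, then $V=\Lambda_\RR$, by \cite[Lemma 3.2]{M-BB}.

Fix $\tfM_\Lambda^0$, let $\fM^0_\Lambda$ be the component of $\fM_\Lambda$ below it, and let $\tP:\tfM_\Lambda^0\rightarrow\Omega_V$ be the period map. The component $\fM_\Lambda^0$ selects a positive cone in $x^\perp$, for every period $x$ \cite[Sec. 4]{M-survey}. For $x\in\Omega_V$, let $C_x$ be the intersection of that cone with $V$. Given $\omega\in C_x$, let
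\[
\M(x,\omega)\ \subset\ \tP^{-1}(x)
\]
be the open set of triples for which $\eta^{-1}(\omega)$ is a K\"ahler class and $E$ is $\eta^{-1}(\omega)$-stable. At most one marked pair in $\fM^0_\Lambda$ has period $x$ and K\"ahler class $\omega$ \cite[Theorem 1.3]{M-survey}, so $\M(x,\omega)$ parametrizes sheaves over a single manifold. Call the pair $(x,\omega)$ {\em generic}, if $\omega$ is not orthogonal to any class in $\Lambda^{1,1}(x)\setminus V^\perp$. For every $x$ this excludes only countably many hyperplanes in $C_x$. Here is the main result.

\begin{thm}\label{thm-main}
\begin{enumerate}
\item\label{main-surjective}
The map $\tP:\tfM_\Lambda^0\rightarrow\Omega_V$ is surjective. Locally on $\tfM^0_\Lambda$ it is topologically the projection from a product.
\item\label{main-connected}
If $(x,\omega)$ is generic, then $\M(x,\omega)$ is non-empty and connected, and its homeomorphism type is independent of $(x,\omega)$. Intersection with $\M(x,\omega)$ is a bijection from the irreducible components of $\tfM_\Lambda^0$ to those of $\M(x,\omega)$.
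\item\label{main-fiber}
Let $x\in\Omega_V$, and assume that no class in $\Lambda^{1,1}(x)$ projects orthogonally to a vector of negative self-intersection in $V$. Then $\tP^{-1}(x)$ is connected, and it equals $\M(x,\omega)$ for every $\omega\in C_x$.
\item\label{main-inseparable}
Let $\fS^0$ be the set of connected components of fibers of $\tP$, with the quotient topology. Then $\fS^0\rightarrow\Omega_V$ is a local homeomorphism, and points of $\fS^0$ with the same image are inseparable.
\end{enumerate}
\end{thm}

Part (\ref{main-connected}) is the Torelli statement. Suppose that $E_1$ and $E_2$ are stable hyperholomorphic over $X^d$ for the same generic K\"ahler class. If $(X,\eta,E_1)$ can be deformed to $(X,\eta,E_2)$ while the complex structure is allowed to vary, then $E_1$ can be deformed to $E_2$, through stable reflexive sheaves, with $X$ held fixed. In Proposition \ref{prop-walls} we extend part (\ref{main-connected}) to all K\"ahler classes in $V$ outside a locally finite set of walls, so that it applies to polarizations. For examples with moduli of positive dimension see \cite{OG-survey,OG}. The rigid case reads as follows.

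\begin{cor}\label{cor-rigid}
Assume that one point of $\tfM_\Lambda^0$ is isolated in its fiber, as happens when $\Ext^1(F,F)=0$. Then $\tfM^0_\Lambda$ is a complex manifold, $\tP$ is a surjective local isomorphism onto $\Omega_V$, and points with the same period are inseparable. For $x$ as in Theorem \ref{thm-main} (\ref{main-fiber}) the fiber is one separated point. The set $\M(x,\omega)$ has at most one point for every $\omega\in C_x$, and exactly one if $(x,\omega)$ is generic.
\end{cor}

When $V=\Lambda_\RR$, the periods in part (\ref{main-fiber}) are those for which $\Lambda^{1,1}(x)$ is zero or is generated by one class of non-negative self-intersection. The corollary then gives the conclusions of \cite[Theorem 1.9]{MM}. That theorem assumes that $E$ is infinitesimally rigid, that $c_2(E)$ is monodromy invariant, that the characteristic class has order $r$, and that $E$ is singular at most along the diagonal and in a prescribed way. If $E$ is not locally free, it also assumes that the vanishing of $H^1(X^d,E)$ persists along twistor lines \cite[Conjecture 1.7]{MM}. We neither use nor prove that conjecture: our statements concern reduced moduli spaces, and we make no claim about the groups $\Ext^1(F,F)$ at other points of a rigid component.

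The closest later work is that of Markman, Mehrotra, and Verbitsky \cite{MMV}. They proved unconditionally that the deformation of the main example of \cite{MM} along a twistor path depends only on the endpoint, and they gave a version for other deformation types. Their argument starts from an infinitesimally rigid sheaf. For vector bundles, the identification of the moduli spaces along a single twistor line is due to Verbitsky \cite{V-bundles}. Such an identification leaves open whether a closed path of twistor lines permutes the components of a moduli space. Theorem \ref{thm-main} shows that it does not.

The proof rests on the continuity of the transport of stable reflexive sheaves along twistor lines, in families in which the singularities may change (Proposition \ref{prop-continuity}). In Section \ref{sec-families} we show that Hermite-Einstein metrics converge in flat families, so that the transport has a closed graph. In Section \ref{sec-twistor} we show that each twistor line lifts to the moduli space. A connectedness argument in Section \ref{sec-transport} turns these two facts into continuity. In Section \ref{sec-torelli} we use paths of twistor lines to trivialize the moduli space topologically, away from real codimension two. Paths with generic vertices are the standard tool in this subject \cite{V-torelli,Hu,Lo}, and the idea of varying them in connected families appears in \cite{MMV}.

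\section{Families of stable twisted sheaves}\label{sec-families}

\subsection{Hermite-Einstein metrics}
All twisting cocycles take values in $\mu_r$. Hermitian metrics, connections, and rational Chern characters therefore make sense for twisted sheaves, and local statements about sheaves apply to them. A Hermite-Einstein metric on the locally free locus of a reflexive sheaf is {\em admissible}, if its curvature $\Theta$ is square integrable. If the determinant is trivialized, we normalize the metric so that the trivializing section has norm $1$. We use the following known results.

\begin{thm}\label{thm-BS}
\begin{enumerate}
\item\label{BS-extension}
\cite[Theorem 2]{BS} Consider a holomorphic Hermitian bundle over the complement of a closed set of locally finite Hausdorff measure in real codimension $4$. If its curvature is square integrable near each point of that set, then it extends to a reflexive sheaf. If the metric is also Hermite-Einstein, then local sections of the extension have locally bounded norm, and the metric is smooth wherever the extension is locally free.
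\item\label{BS-estimate}
\cite[Prop. 1]{BS} Let $h$ be the matrix of a Hermitian metric in a holomorphic frame. Bounds on $h$, $h^{-1}$, and the mean curvature give an interior $C^{1,\alpha}$ bound on $h$. By elliptic regularity, bounds on the covariant derivatives of the mean curvature then bound all derivatives of $h$.
\item\label{BS-existence}
\cite[Theorem 3]{BS}, \cite{BSc} A slope-stable, possibly twisted, reflexive sheaf over a compact K\"ahler manifold has an admissible Hermite-Einstein metric.
\end{enumerate}
\end{thm}

In the twisted case of (\ref{BS-existence}) one applies \cite{BSc} to the associated principal $PGL$-sheaf and adds a Hermite-Einstein metric on the determinant. The form $\tr(\Theta\wedge\Theta)$ is closed as a current \cite[Prop. 2.3.1]{Ti}. It computes $ch_2$, since removing an analytic set of codimension $\geq3$ does not change $H^4$.

\subsection{Openness of stability and convergence of metrics}
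Let $\Y\rightarrow T$ be a smooth proper morphism with connected fibers. Let $\F$ be a twisted sheaf of rank $r$ over $\Y$, flat over $T$, with reflexive fibers and trivialized determinant. Let $t_i\rightarrow 0$ in $T$, and denote the corresponding fibers by $(M_i,F_i)$ and $(M,F)$. Let $U\subset M$ be the locally free locus of $F$. Identify $M_i$ with $M$ by a differentiable trivialization. Using a partition of unity, identify $F_i$ with $F$ as smooth bundles over open sets exhausting $U$, so that the restrictions of local holomorphic sections of $\F$ converge smoothly. Let $g_i$ be K\"ahler metrics on $M_i$ converging smoothly to a K\"ahler metric $g$ on $M$.

\begin{prop}\label{prop-convergence}
Assume that $F$ has an admissible Hermite-Einstein metric $h$, all of whose parallel endomorphisms are scalars. Then $F_i$ is $g_i$-stable for large $i$, and any normalized admissible Hermite-Einstein metrics $h_i$ on $F_i$ converge to $h$, smoothly on compact subsets of $U$.
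\end{prop}

The hypothesis holds if $F$ is stable. For a constant family the proposition gives the converse, as well as the uniqueness of $h$.

\begin{proof}
\underline{Step 1:}
Let $G_i$ be twisted reflexive sheaves of degree $\leq 0$ over $M_i$ with admissible Hermite-Einstein metrics, and let $\phi_i:F_i\rightarrow G_i$ be non-zero homomorphisms. Set $H_i:=\phi_i^*\phi_i$, where the adjoint is formed using $h$. We claim that, after rescaling $\phi_i$ and passing to a subsequence, the $H_i$ are locally uniformly bounded on $U$ and converge almost everywhere to a positive constant multiple of the identity.

Cover $M$ by finitely many open sets $O_\alpha\Subset O'_\alpha$, such that $\F$ is generated near the closure of $O'_\alpha$ by sections $s_{\alpha j}$. The function $w_{i\alpha}:=\sum_j|\phi_i(s_{\alpha j})|^2$ is bounded, by Theorem \ref{thm-BS} (\ref{BS-extension}), and subharmonic, since $\deg G_i\leq 0$. Rescale so that $\max_\alpha\sup_{O_\alpha}w_{i\alpha}=1$. The systems of generators are locally holomorphic combinations of one another, so $w_{i\alpha}\leq C$ on $O'_\alpha$, with $C$ independent of $i$. Hence $v_i:=\tr H_i$ is locally uniformly bounded on $U$.

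The mean curvature of $h$, as a metric on $F_i$, tends to zero locally uniformly. The Bochner formula gives, on compact subsets of $U$,
\begin{equation}\label{eq-bochner}
\Delta_i v_i\geq|\nabla\phi_i|^2-o(1),\qquad \Delta_i\log(1+v_i)\geq -o(1).
\end{equation}
These inequalities hold weakly across the singular locus of $G_i$, since $\phi_i$ is locally bounded and that locus has capacity zero. The first bounds $\nabla\phi_i$ in $L^2_{loc}$. So a subsequence of $H_i$ converges, weakly in $W^{1,2}_{loc}$ and almost everywhere, to some $H$. Set $v:=\tr H$. The function $u:=\log(1+v)$ is subharmonic on $U$.

The endomorphism $\sum_j s_{\alpha j}s_{\alpha j}^*$ of $(F,h)$ is bounded. Its determinant $\delta_\alpha$ is a sum of squared absolute values of holomorphic functions, not all zero. Its least eigenvalue is thus at least a constant times $\delta_\alpha$, and $v\leq C/\delta_\alpha$ on $O_\alpha$. It follows that $u\in L^4(M)$. As $M\setminus U$ has real codimension $\geq6$, there are cutoff functions $\chi\rightarrow 1$, compactly supported in $U$, with $\|d\chi\|_{L^4}\rightarrow0$. The inequality
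\[
\int\chi^2|du|^2\leq4\int u^2|d\chi|^2
\]
shows that $u$, and so $v$, is constant. Now (\ref{eq-bochner}) shows that $\nabla\phi_i\rightarrow0$ in $L^2_{loc}$. Hence $H$ is parallel, and so it is a constant scalar. If $H$ were zero, then $w_{i\alpha}\rightarrow0$ in $L^1(O'_\alpha)$, and the mean value inequality would contradict our normalization. This proves the claim.

\underline{Step 2:}
If $F_i$ is not stable, take a non-zero torsion free quotient of degree $\leq0$ and of minimal rank, and let $G_i$ be its double dual. Then $G_i$ is stable of rank less than $r$, so $\det H_i=0$. By Step 1 this happens for only finitely many $i$.

Next take $G_i=(F_i,h_i)$ and $\phi_i=a_i\cdot id$, with $a_i>0$. Then $\det H_i=a_i^{2r}(1+o(1))$. Step 1 shows that along a subsequence $a_i$ has a positive limit, $h_i\rightarrow h$ almost everywhere, and $h_i$ and $h_i^{-1}$ are locally uniformly bounded. The convergence is smooth, by Theorem \ref{thm-BS} (\ref{BS-estimate}). This applies to every subsequence, so the whole sequence converges.
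\end{proof}

\subsection{Universal deformations of simple twisted sheaves}
A Brauer class on a non-projective manifold is not known in general to come from a projective bundle. We remove the twist with a torus bundle instead.

\begin{prop}\label{prop-simple}
Let $\pi:\Y\rightarrow T$ be a smooth proper family of simply connected K\"ahler manifolds over a sufficiently small polydisc. Let $\theta$ be a $\mu_r$-cocycle on $\Y$ whose class lifts to $H:=H^2(\Y,\ZZ)$. Then every simple $\theta$-twisted coherent sheaf on a fiber of $\pi$ has a universal deformation over $T$. The bases of these deformations glue to a possibly non-Hausdorff complex space over $T$.
\end{prop}

\begin{proof}
The group $H$ is torsion free. Let $K\subset H^*\otimes\ko_T$ be the annihilator of the Hodge subbundle $H^{2,0}\oplus H^{1,1}$. Then $K\cap\overline K=0$. Set $\Gamma:=H^*\oplus H^*$. Extend $K\oplus0$ to a holomorphic subbundle $K'$ of $\Gamma\otimes\ko_T$ which is complementary to its conjugate. Then $\Gamma$ is a lattice in each fiber of $Q:=(\Gamma\otimes\ko_T)/K'$. Consider the class $\gamma:=(id,0)$ in $H\otimes\Gamma=H^2(\Y,\Gamma)$. Its image in
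\[
H^2(\Y,\pi^*Q)=H^0(T,R^2\pi_*\ko_\Y\otimes Q)
\]
vanishes, because the image of $id$ in $R^2\pi_*\ko_\Y\otimes H^*$ lies in $R^2\pi_*\ko_\Y\otimes K$. So $\gamma$ is the class of a holomorphic torsor $p:\Y'\rightarrow\Y$ under the family of compact tori $Q/\Gamma$. A torsor becomes trivial over itself. Hence $p^*\gamma=0$, so $p^*H=0$ and $p^*\theta$ is a coboundary.

The morphism $p$ is smooth, proper, and surjective. A flat family of $\theta$-twisted sheaves on $\Y$ is therefore the same as a flat family $\G$ of untwisted sheaves on $\Y'$ with an isomorphism $p_1^*\G\cong p_2^*\G\otimes\mathcal L$ over $\Y'\times_\Y\Y'$ satisfying the cocycle condition. Here $\mathcal L$ is a fixed line bundle. Untwisted sheaves have versal deformations over $T$, which remain versal at nearby points; see \cite{ST} and \cite[Sec. 4]{FL}. Homomorphisms into a flat family with proper support are represented by a linear space over the base \cite{Fl}. The descent data are thus parametrized by a locally closed subspace of a linear space over the versal base. We obtain a family of twisted sheaves which is versal near the given point. Homomorphisms of twisted sheaves are represented by linear spaces as well, being the homomorphisms compatible with descent. Given these two facts, the construction for simple sheaves in \cite[Sec. 6]{KO} applies: the semi-universal deformation of a simple sheaf is universal, it is so at nearby points, and the bases glue.
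\end{proof}

\section{Twistor deformations of reflexive sheaves}\label{sec-twistor}

\subsection{The hyperholomorphic connection}
Let $E=\SheafEnd(F)$ be $\omega$-stable hyperholomorphic. Endow $M:=X^d$ with the product hyper-K\"ahler metric $g$, and set $m:=\dim_\CC M$. Let $\pi:Z=M\times\PP^1\rightarrow\PP^1$ be the twistor family \cite[Sec. 3(F)]{HKLR}, with fibers $M_t$ and K\"ahler forms $\omega_t$. We call the sections $\{y\}\times\PP^1$ {\em horizontal}. Let $S$ be the singular locus of $F$, let $B$ be the restriction of $F$ to $U:=M\setminus S$, and let $h$ be its Hermite-Einstein metric. The next lemma is due to Verbitsky \cite[Theorem 3.19]{V-sheaves}, and to Markman \cite[Sec. 6]{M-BB} for twisted sheaves. We recall the argument.

\begin{lem}\label{lem-connection}
The curvature of $B$ has type $(1,1)$ on every $M_t$. The resulting holomorphic bundle extends to an $\omega_t$-stable twisted reflexive sheaf $F_t$ over $M_t$, with singular locus $S$ and Hermite-Einstein metric $h$. The pullback of $B$ extends to a twisted reflexive sheaf $\F$ over $Z$, with singular locus $S\times\PP^1$.
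\end{lem}

\begin{proof}
The curvature $\Theta$ is orthogonal to every $\omega_t$, so
\[
\tr(\Theta\wedge\Theta)\wedge\omega_t^{m-2}=(m-2)!\left(|\Theta|^2-2|\Theta^{2,0}_t+\Theta_t^{0,2}|^2\right)vol.
\]
The integral is independent of $t$, since $c_2(E)$ is $SU(2)$-invariant. Hence $\Theta_t^{0,2}=0$ for all $t$. Theorem \ref{thm-BS} (\ref{BS-extension}) provides $F_t$ and $\F$. The connection extends smoothly wherever some $F_t$ is locally free, which identifies the singular loci. Stability follows from Proposition \ref{prop-convergence}.
\end{proof}

The sheaf $\F$ is flat over $\PP^1$ and its fibers are torsion free. In order to obtain a curve in $\tfM_\Lambda$ we need them to be reflexive.

\begin{thm}\label{thm-reflexive}
The injection $\F|_{M_t}\rightarrow F_t$ is an isomorphism, for every $t\in\PP^1$.
\end{thm}

For the singularities allowed in \cite{MM} this is \cite[Prop. 3.2]{MM}, which relies on Verbitsky's analysis of isolated singularities \cite{V-sheaves}. We prove the general case in the rest of this section. We filter sections by the order of vanishing of their norm, as Chen and Sun do for a single complex structure \cite{CS}. The last step is a weight argument of the kind used for mixed twistor structures \cite{Si}.

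\subsection{An extension to the blow-up of a horizontal section}
Fix $o\in S$. We work near $L:=\{o\}\times\PP^1$, where the twist is trivial. Let $\beta:\widehat Z\rightarrow Z$ be the blow-up of $L$. The normal bundle of $L$ is $\ko(1)^{\oplus m}$, so the exceptional divisor is $D=\PP^{m-1}\times\PP^1$, and
\begin{equation}\label{eq-normal}
\ko_D(-D)\cong\ko(1)\boxtimes\ko(-1).
\end{equation}
Near a point of $L$ use coordinates $(\zeta,z)$, where $\zeta$ comes from $\PP^1$ and $L=\{z=0\}$. Let $\widetilde Z\rightarrow\widehat Z$ be the principal $\CC^*$-bundle of $\ko(D)$. It has coordinates $(\zeta,w,\epsilon)$, with $w\neq0$ and $z=\epsilon w$. The function $\epsilon$ is globally defined, and we denote its fibers by $Z_\epsilon$.

Identify $M$ near $o$ with an open set in $T_o:=T_oM$, via the exponential map. The part of $\widetilde Z$ where $\epsilon$ is real has real analytic coordinates $(y,t,\epsilon)$, with $y\in T_o\setminus0$, in which the map to $Z$ is $(y,t,\epsilon)\mapsto(\epsilon y,t)$. For $\epsilon>0$, $Z_\epsilon$ is the twistor space of the metric $\epsilon^{-2}g$. In the coordinates $y$ these metrics extend analytically to $\epsilon=0$, and $Z_0$ is the twistor space of the flat manifold $T_o\setminus0$. A {\em general} point of $Z_0$ is one outside a nowhere dense real analytic subset.

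\begin{lem}\label{lem-extension}
There is a reflexive sheaf $\hF$ over $\widehat Z$, equal to $\F$ away from $D$, whose pullback $\tF$ to $\widetilde Z$ has the following property. Near every point of $Z_0$, local sections of $\tF$ and of $\tF^*$ have bounded $h$-norm on the set $\{\epsilon>0\}$.
\end{lem}

\begin{proof}
\underline{Step 1:} The metric is meromorphic.
Let $M_\CC$ be a small connected neighborhood of $L$ in the space of holomorphic sections of $\pi$. It is a complexification of $M$ near $o$. Let $q:M_\CC\times\PP^1\rightarrow Z$ be the evaluation map and $p$ the projection to $M_\CC$. The sheaf $\G:=p_*q^*\F$ is coherent. The map $p^*\G\rightarrow q^*\F$ is an isomorphism near the horizontal sections through $U$, since $\F$ is trivial on them. Choose generically independent sections $e_1,\dots,e_r$ of $\G$ near $o$. They restrict to sections of $B$. Every germ $s$ of $\F$ at a point of $L$ satisfies $q^*s=\sum a_ie_i$, with $a_i$ meromorphic.

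Let $\iota$ be the antiholomorphic involution of $Z$ given by the antipodal map of $\PP^1$. The metric induces an isomorphism $\overline{\iota^*\F}\cong\F^*$ over $U\times\PP^1$, and hence everywhere, by reflexivity. So $e_j$ determines a section of $q^*\F^*$. Its pairing with $e_i$ is a holomorphic function on $M_\CC$ which restricts to $h(e_i,e_j)$. Thus $h(e_i,e_j)$ is real analytic at $o$. Applying Gram-Schmidt and clearing denominators, we may assume that the $e_i$ are orthogonal. Let $f_i$ be the lowest order term of the Taylor series of $|e_i|^2$. Its degree is even.

Use the unitary frame $e_i/|e_i|$ over $\{\epsilon>0\}$. Near a general point of $Z_0$, the coefficients of a non-zero germ $s$ in this frame are convergent Laurent series in $\epsilon$:
\[
s=\epsilon^{\nu(s)}\left(\ini(s)+O(\epsilon)\right),\qquad \nu(s)\in\ZZ,\quad \ini(s)\not\equiv0.
\]
The vector $\ini(s)$ is homogeneous of degree $\nu(s)$ in $y$. Its $i$-th entry is $\sqrt{f_i}$ times a rational function of $y$ with coefficients meromorphic in $\zeta$.

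\underline{Step 2:} The connection matrix $A$ in the unitary frame has no pole at $\epsilon=0$, for general $y$.
Fix a general $t$, and let $a$ be the coefficient matrix of $r$ generically independent germs. Then $A^{0,1}=-(\bar\partial a)a^{-1}$. As $A$ is skew-Hermitian, it is a Laurent series too. Suppose that it has a pole of order $k\geq1$. Write the $(0,1)$-part of its leading coefficient as $\sum N_jd\bar w_j$. The operator $\epsilon^k\nabla_{\bar w_j}$ is regular and reduces to $N_j$ modulo $\epsilon$. Its $n$-th power is $\epsilon^{kn}a\circ\partial_{\bar w_j}^n\circ a^{-1}$, which vanishes modulo $\epsilon$ for large $n$. So $N_j$ is nilpotent. The terms of order $\epsilon^{-2k}$ in the Hermite-Einstein equations give
\[
[N_i,N_j]=0,\qquad \sum_j[N_j,N_j^*]=0,
\]
where $w$ is chosen orthonormal on the fiber $t$. By the second equation, the common kernel of the $N_j$ is killed by the $N_j^*$. Its orthogonal complement is therefore invariant under the $N_j$. That complement is zero, since commuting nilpotent operators on a non-zero space have a common null vector. So all $N_j$ vanish, a contradiction. Let $A_0$ be the value of $A$ at $\epsilon=0$. Every $\ini(s)$ is then annihilated by $\bar\partial+A_0^{0,1}$ on $Z_0$.

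\underline{Step 3:} Construction of $\hF$.
At a given point of $L$, choose generically independent germs $s_1,\dots,s_r$, with coefficient matrix $a$, which minimize the non-negative integer
\[
{\rm ord}_\epsilon(\det a)-\sum\nu(s_i).
\]
We claim that the $\ini(s_i)$ are generically independent. Otherwise there is a relation $\ini(s_l)=\sum_{i<l}c_i\ini(s_i)$, with $\ini(s_1),\dots,\ini(s_{l-1})$ generically independent. By Cramer's rule, $c_i$ is rational in $y$, homogeneous of degree $\nu(s_l)-\nu(s_i)$, with coefficients meromorphic in $\zeta$. By Step 2, $\bar\partial c_i=0$. On $Z_0$ the coordinates $w$ are linear in $y$ and holomorphic in $\zeta$. Hence $c_i=P_i(\zeta,w)/P_l(\zeta,w)$, where the $P_i$ are homogeneous polynomials in $w$ with holomorphic coefficients. Replace $s_l$ by $P_l(\zeta,z)s_l-\sum_{i<l}P_i(\zeta,z)s_i$. This raises ${\rm ord}_\epsilon(\det a)$ by $\deg P_l$ and raises $\nu(s_l)$ by more, contradicting minimality.

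Let $\hF$ be the double dual of the subsheaf of $(\beta^*\F)^{**}(*D)$ generated by the sheaves $s_i\cdot\ko(\nu(s_i)D)$ and by $(\beta^*\F)^{**}(-kD)$, for large $k$. The sections $\epsilon^{-\nu(s_i)}s_i$ form a frame of $\tF$ at general points of $Z_0$, and their Gram matrix has a positive definite limit there. So a section with poles along $Z_0$ belongs to $\tF$, if and only if it is bounded as $\epsilon\rightarrow0^+$ at general points. This description is independent of the choices, and the local constructions glue along $L$.

\underline{Step 4:} Boundedness.
Let $s$ be a section of $\tF$ or $\tF^*$ near any point of $Z_0$. By Step 1, $|s|^2=f/f'$ for real analytic functions $f,f'$ of $(y,t,\epsilon)$. Since $|s|$ is bounded at general points, we may cancel powers of $\epsilon$ and assume that $f'$ does not vanish identically on $Z_0$. By Weierstrass preparation, $f'$ is a unit times a monic polynomial in a suitable real coordinate along $Z_0$. Hence the integral of $\log^+|s|$ over a fixed small neighborhood in $Z_\epsilon$ is bounded independently of $\epsilon>0$. The function $\log^+|s|$ is subharmonic in $t$, as the connection is flat along horizontal sections. It is subharmonic in $y$, by the Hermite-Einstein equation and Theorem \ref{thm-BS} (\ref{BS-extension}). The two mean value inequalities give a bound independent of $\epsilon$.
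\end{proof}

\subsection{The restriction to the exceptional divisor}

\begin{lem}\label{lem-constant}
The set of points of $D$ at which $\hF$ is locally free has the form $D^\circ=P^\circ\times\PP^1$, where $P^\circ$ is a dense Zariski open subset of $\PP^{m-1}$. The restriction of $\hF$ to $D^\circ$ is the pullback of an algebraic vector bundle $G$ over $P^\circ$.
\end{lem}

\begin{proof}
Let $Y\subset Z_0$ be the set of points at which $\tF$ is not locally free. It has codimension $\geq2$ in $Z_0$, and $\tF_0:=\tF|_{Z_0}$ is torsion free. By Lemma \ref{lem-extension}, the trivialization of $\det\F$ extends to one of $\det\tF$.

\underline{Step 1:} $Y$ is a union of horizontal sections.
Let $(y_0,t_0)\notin Y$. In a holomorphic frame of $\tF$ near this point, $h$ and $h^{-1}$ are bounded for $\epsilon>0$. Apply Theorem \ref{thm-BS} (\ref{BS-estimate}) to the slices $t=t_0$. It shows that the curvature of $B$ and its covariant derivatives, measured in the metrics $\epsilon^{-2}g$, are uniformly bounded for $y$ near $y_0$. These bounds do not involve $t$.

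Let $t_1$ be arbitrary, and fix a small ball centered at $(y_0,t_1)$ in the coordinates $(\zeta,w)$. After multiplication by a fixed weight, $h$ is Nakano positive over this ball in $Z_\epsilon$, for all small $\epsilon>0$. The Ohsawa-Takegoshi theorem \cite{De} and the mean value inequality provide holomorphic sections $\sigma_1^\epsilon,\dots,\sigma_r^\epsilon$ of $\tF|_{Z_\epsilon}$ which are orthonormal at the center and uniformly bounded on a smaller ball.

Embed $\tF$ in $\ko^{\oplus n}$ using local generators of $\tF^*$. The images of the $\sigma_i^\epsilon$ are uniformly bounded, by Lemma \ref{lem-extension}. They converge to limits $\sigma_i^0$ along some sequence $\epsilon\rightarrow0$. The cokernel of the embedding is torsion free, and hence flat over the $\epsilon$-line. By Douady's theorem on flatness and privilege \cite[Sec. 8]{Do}, the submodules $\tF|_{Z_\epsilon}$ define a Banach subbundle of the trivial bundle of sections of $\ko^{\oplus n}$ over a privileged polydisc. So the $\sigma^0_i$ are sections of $\tF_0$ near the center.

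The holomorphic functions $\sigma_1^\epsilon\wedge\dots\wedge\sigma_r^\epsilon$ are uniformly bounded and have absolute value $1$ at the center. Their limit does not vanish near the center. There the $\sigma_i^0$ define a map $\ko^{\oplus r}\rightarrow\tF_0$ which is an isomorphism away from $Y$. It is an isomorphism, as $\tF_0$ is torsion free and $Y$ has codimension $\geq2$. By flatness $\tF$ is locally free at $(y_0,t_1)$.

\underline{Step 2:}
We now know that $Y=Y_1\times\PP^1$, with $Y_1\subset T_o\setminus0$. The group $\CC^*$ preserves $Y$, and it acts on the fiber over $t$ by scalars for the complex structure $t$. So $Y_1$ is invariant under $\HH^*$. The twistor space of a punctured quaternionic line $\HH^*y$ maps onto a quadric $\ell\times\PP^1\subset D$, with $\ell$ a line in $\PP^{m-1}$. This proves the first assertion. For the second it suffices, by GAGA and base change, to show that $\hF$ is trivial on the quadric of each $y\notin Y_1$.

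Away from $Y$ we have bounds on $h$, on $h^{-1}$, and on the curvature and its derivatives. By Theorem \ref{thm-BS} (\ref{BS-estimate}), the metrics have smooth subsequential limits as $\epsilon\rightarrow0^+$. The limit $h_0$ is unique, since it is so at general points. It is a metric on $\tF_0$ invariant under $\RR_{>0}\subset\CC^*$. Its curvature vanishes on vectors tangent to horizontal sections, so its connection is pulled back from $T_o\setminus(Y_1\cup0)$. The restriction of this connection to $\HH^*y$ is anti-self-dual and descends to $\HH^*y/2^\ZZ\cong S^3\times S^1$. The underlying bundle is pulled back from $S^3$, so the integral of $\tr(\Theta\wedge\Theta)=|\Theta|^2vol$ vanishes. The connection on $\HH^*y$ is thus flat, and hence trivial.

Parallel sections now trivialize $\tF_0$ over the twistor space of $\HH^*y$. Every holomorphic section is parallel, as holomorphic functions on a twistor space are constant. So $\CC^*$ acts holomorphically on the space of parallel sections, and $\RR_{>0}$ acts unitarily. The action is therefore trivial, and the trivialization descends to $\ell\times\PP^1$.
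\end{proof}

\subsection{Proof of Theorem \ref{thm-reflexive}}
Set $\A_{a,b}:=\hF(-aD)/\hF(-bD)$, for integers $a<b$.

\underline{Step 1:} Extension along $\PP^1$.
The infinitesimal neighborhoods of $D$ are projective schemes over $\PP^1$, since $\ko(-D)\otimes\pi^*\ko(2)$ is ample on $D$. In this step we use GAGA and the Zariski topology, and we take direct images from the open set $D^\circ$ to $\PP^1$. By Lemma \ref{lem-constant} and (\ref{eq-normal}), the sheaf $\A_{a,b}$ is filtered over $D^\circ$ with graded summands $G(k)\boxtimes\ko(-k)$, $a\leq k<b$. Their $i$-th direct images are the quasi-coherent sheaves
\[
H^i(P^\circ,G(k))\otimes_\CC\ko_{\PP^1}(-k).
\]
The differentials of the spectral sequence of the filtration are $\ko_{\PP^1}$-linear and strictly increase $k$. There is no non-zero map $\ko(-k)\rightarrow\ko(-k')$ for $k'>k$, so they all vanish. The first direct image of $\A_{a,b}$ is thus torsion free. Consequently, every algebraic section of the restriction of $\A_{a,b}$ to the fiber $P^\circ\times\{t\}$ extends to $P^\circ\times{\mathbb A}^1$, where ${\mathbb A}^1\subset\PP^1$ is an affine line containing $t$.

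\underline{Step 2:} Extension across $D\setminus D^\circ$.
We return to the classical topology. Let $j$ be the inclusion of the locally free locus of $\hF$ in $\widehat Z$. Embed $\hF$ locally in $\ko^{\oplus n}$ using generators of its dual, and let $\C$ be the cokernel. The singular locus has codimension $\geq3$, so $R^1j_*\ko=0$, and $R^1j_*j^*\hF\cong\C^{**}/\C$ is coherent. Let $\epsilon$ denote a local equation of $D$. By compactness there is an integer $c$, such that $\epsilon^c$ kills all the $\epsilon$-power torsion of this sheaf along $D$.

Consider a section of $\A_{a,b+c}$ over $P^\circ\times{\mathbb A}^1$. The local obstruction to lifting it to $\hF(-aD)$ is an $\epsilon$-power torsion element of $R^1j_*j^*\hF$. The obstruction for its image in $\A_{a,b}$ is $\epsilon^c$ times that element, and so it vanishes. The image thus extends locally across $D\setminus D^\circ$. The extensions are unique, since the graded summands of $\A_{a,b}$ are torsion free on $D$. They glue to a section over $\PP^{m-1}\times{\mathbb A}^1$.

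\underline{Step 3:}
Let $s$ be a germ of $F_t$ at $o$. For some $a$ it is a section of the double dual of $\hF(-aD)|_{\beta^{-1}(M_t)}$ near $\PP^{m-1}\times\{t\}$. By GAGA, it induces an algebraic section of the restriction of $\A_{a,b+c}$ to $P^\circ\times\{t\}$, for every $b>a$. Apply Steps 1 and 2. For large $b$ the sheaf $R^1\beta_*\hF(-bD)$ vanishes at $(o,t)$, so the resulting section of $\A_{a,b}$ lifts to a germ $s_b$ of $\beta_*\hF(-aD)\subset\F$. The difference $s-s_b|_{M_t}$ is a section of $\hF(-bD)|_{\beta^{-1}(M_t)}$ along $P^\circ$.

Embed the stalk of $F_t$ in $\ko_{M_t,o}^{\oplus n}$, and let $\mathfrak m$ be the maximal ideal. The embedding is meromorphic along the exceptional divisor. Hence the difference lies in $\mathfrak m^{b-b_0}\ko^{\oplus n}$, with $b_0$ independent of $b$. So $s$ lies in the $\mathfrak m$-adic closure of the stalk of $\F|_{M_t}$. That submodule is closed, by Krull's theorem. \qed

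\section{Construction of the moduli space of triples}\label{sec-moduli}

Set $H:=H^2(X,\RR)$. The Lie algebra $\so(H)$ acts on $H^*(X,\RR)$ by derivations, compatibly with parallel transport. If $x\subset H$ is the period plane, then the line $\so(x)$ is spanned by the operator acting on $H^{p,q}$ by $\sqrt{-1}(p-q)$ \cite{LL,V-cohomology}. We let $\so(H)$ act diagonally on $H^*(X^d,\RR)$. A class $c\in H^4(X^d,\RR)$ is of type $(2,2)$ at the period $x$, if and only if $\so(x)$ kills it.

\begin{lem}\label{lem-hodge-locus}
Assume that $c$ is killed by $\so(W)$, for some positive definite three dimensional subspace $W\subset H$. Then there is a unique subspace $V\supset W$, such that a positive plane $x$ satisfies $\so(x)c=0$, if and only if $x\subset V$. It depends only on $c$, and $\so(V)c=0$.
\end{lem}

\begin{proof}
The annihilator $\mathfrak g$ of $c$ is an $\so(W)$-submodule of
$\so(H)=\so(W)\oplus(W\otimes W^\perp)\oplus\so(W^\perp)$ containing the first summand. So $\mathfrak g=\so(W)\oplus(W\otimes N)\oplus\mathfrak k$, for some $N\subset W^\perp$ and $\mathfrak k\subset\so(W^\perp)$. As $\mathfrak g$ is closed under brackets, $\mathfrak k$ contains $\so(N)$ and preserves $N$. Set $V:=W\oplus N$. Then
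\[
\so(V)\subset\mathfrak g\subset\so(V)\oplus\so(V^\perp).
\]
If $\so(x)\subset\mathfrak g$, then $x=(x\cap V)\oplus(x\cap V^\perp)$. The second summand vanishes, since $V^\perp$ is negative definite. Finally, $V$ is spanned by its positive planes, and so it is determined by $c$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-existence}.}
Apply Proposition \ref{prop-simple} to the $d$-th fiber power of the universal family over a small polydisc in $\fM_\Lambda$, for each class $[\theta]$ as in Condition \ref{cond} (\ref{cond-integral}). Take the reduced structure. The reflexive sheaves of rank $r$ with trivial determinant form an open subset, on which $c:=c_2(E)=-2r\,ch_2(F)$ is locally constant.

Suppose that a point of this subset is $\omega$-stable hyperholomorphic. Lemma \ref{lem-hodge-locus} applies to $W=x\oplus\RR\omega$ and yields $V$, which we transfer to $\Lambda_\RR$ by the marking. At nearby points $c$ is again of type $(2,2)$, so their periods lie in $\Omega_V$. We may thus extend $\omega$ to a continuous family of K\"ahler classes in $V$. Nearby points are stable hyperholomorphic for these classes, by Proposition \ref{prop-convergence}. Hence Condition \ref{cond} is open, and $V$ is locally constant. The charts glue, by their universal property and because $E$ determines $[\theta]$ and $F$. \qed

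\section{Separability and twistor transport}\label{sec-transport}

Let $Gr$ be the space of positive definite three dimensional subspaces of $V$. The oriented planes in $W\in Gr$ form a conic $\PP^1_W\subset\Omega_V$. Let $\fB$ be the space of pairs $(x,W)$ with $x\in\PP^1_W$. Such a pair determines a unit vector $\omega\in C_x$ with $W=x\oplus\RR\omega$, and we write $\M(x,W)$ for $\M(x,\omega)$. Set
\[
\fK:=\{(z,W)\ :\ z\in\M(x,W)\ \mbox{for some}\ x\in\PP^1_W\}.
\]
This is an open subset of $\tfM_\Lambda^0\times_{\Omega_V}\fB$, by Proposition \ref{prop-convergence}. In particular, it is locally compact and locally metrizable. The Fujiki relation gives, for $\xi=(\lambda_1,\dots,\lambda_d)\in H^2(X^d,\RR)$,
\begin{equation}\label{eq-degree}
\deg_{\tilde\omega}(\xi)=\kappa(\omega)\,(\lambda_1+\dots+\lambda_d,\omega),\qquad\kappa(\omega)>0.
\end{equation}

\begin{lem}\label{lem-hausdorff}
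The projection $\fK\rightarrow\tfM^0_\Lambda$ is open and surjective, with connected fibers. The space $\fK$ is connected and Hausdorff.
\end{lem}

\begin{proof}
The K\"ahler classes in $V$ for which a given $E$ is stable form a non-empty convex cone, by (\ref{eq-degree}). This proves all but the last assertion. Suppose that a sequence converges to both $(z,W)$ and $(z',W)$. The two marked pairs share a period and a K\"ahler class, so they coincide. The characteristic classes agree, and semi-continuity yields a non-zero homomorphism $F\rightarrow F'$. It is an isomorphism, as both sheaves are reflexive and stable of degree zero for the same class.
\end{proof}

Let $z=(X,\eta,E)$ belong to $\M(x,W)$. The twistor family of $X$ over $\PP^1_W$ is a pullback of the universal family, via a unique marked isomorphism which is the identity over $x$. This follows from \cite[Theorem 1.1]{M-universal}, since $\PP^1_W$ is simply connected. Lemma \ref{lem-connection} thus defines a point
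\[
\tau(z,W,x')\in\M(x',W),\qquad x'\in\PP^1_W.
\]
It depends holomorphically on $x'$, by Theorem \ref{thm-reflexive}, and so it does lie in the component $\tfM^0_\Lambda$. The Hermite-Einstein connection is the same for all $x'$. Hence
\begin{equation}\label{eq-groupoid}
\tau(z,W,x)=z,\qquad\tau(\tau(z,W,x'),W,x'')=\tau(z,W,x'').
\end{equation}

\begin{prop}\label{prop-continuity}
The map $\tau$ is continuous in $(z,W,x')$.
\end{prop}

\begin{proof}
Let $(z_i,W_i,x_i')$ converge to $(z,W,x')$.

\underline{Step 1:} If $z_i':=\tau(z_i,W_i,x_i')$ converges to a point $z'\in\M(x',W)$, then $z'=\tau(z,W,x')$.

The horizontal sections give diffeomorphisms $f_i:X_i\rightarrow X_i'$ between the manifolds underlying $z_i$ and $z_i'$. These converge smoothly to the diffeomorphism $f:X\rightarrow X'$ associated to $(z,W,x')$. Indeed, the Ricci-flat metric depends smoothly on the complex structure and the K\"ahler class, so the twistor families form a differentiable family of marked manifolds. This family is locally induced from Kuranishi families. The marked isomorphisms of its fibers with those of the universal family form a finite covering of the parameter space, since the groups of marked automorphisms form a local system \cite{M-universal}. Our identifications are the continuous section of this covering which is the identity where $x'=x$. The manifold underlying $z'$ is $X'$, as the two marked pairs share a period and a K\"ahler class.

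Apply Proposition \ref{prop-convergence} in a chart at $z$ and in a chart at $z'$. The $PU(r)$-connections $A_i$ of $z_i$ converge, up to gauge, to the connection $A$ of $z$ away from its singular locus. Their images under $f_i$ are the connections of $z_i'$, and converge likewise to the connection $A'$ of $z'$. So $f_*A$ and $A'$ are smooth limits of gauge equivalent sequences, away from the two singular loci. The gauge transformations have a convergent subsequence, since $PU(r)$ is compact. Hence the algebras of $z'$ and $\tau(z,W,x')$ are isomorphic outside an analytic set of codimension $\geq3$. They are isomorphic, being reflexive.

\underline{Step 2:}
Choose paths $x_i(s)$, $0\leq s\leq1$, in $\PP^1_{W_i}$ from $\tP(z_i)$ to $x_i'$, which converge uniformly to a path $x(s)$ in $\PP^1_W$. We get continuous paths in $\fK$,
\[
c_i(s):=(\tau(z_i,W_i,x_i(s)),W_i),\qquad c(s):=(\tau(z,W,x(s)),W).
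\]
Divide $[0,1]$ into closed intervals $J$, such that each $c(J)$ lies in the interior of a compact metrizable set $K_J\subset\fK$. The set $K_J$ is closed, by Lemma \ref{lem-hausdorff}.

Assume that $c_i\rightarrow c$ at the left endpoint of $J$. If infinitely many of the connected sets $c_i(J)$ leave $K_J$, then they meet its compact boundary at points $c_i(s_i)$. Passing to a subsequence, $s_i\rightarrow s\in J$ and $c_i(s_i)$ converges to a boundary point. That point is $c(s)$, by Step 1, which is impossible. So $c_i(J)\subset K_J$ for large $i$. For each $s\in J$ the sequence $c_i(s)$ then lies in a compact set and has only the cluster point $c(s)$, by Step 1. Hence it converges to $c(s)$. As $c_i(0)\rightarrow c(0)$, induction over the intervals gives $c_i(1)\rightarrow c(1)$.
\end{proof}

\section{Proof of the global Torelli theorem}\label{sec-torelli}

Call a vector or a subspace of $V$ {\em generic}, if every class in $\Lambda$ orthogonal to it lies in $V^\perp$. A pair $(x,\omega)$ is generic exactly when $x\oplus\RR\omega$ is. In a generic subspace, all vectors outside countably many hyperplanes are generic.

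\begin{lem}\label{lem-no-walls}
Let $x$ be as in Theorem \ref{thm-main} (\ref{main-fiber}), for instance a generic plane. Then, for every $\omega\in C_x$, the pair $(x,\omega)$ is generic and $\M(x,\omega)=\tP^{-1}(x)$.
\end{lem}

\begin{proof}
The space $V\cap x^\perp$ has exactly one positive direction. So a class in $\Lambda^{1,1}(x)$ either lies in $V^\perp$, or pairs with all of $C_x$ with a constant non-zero sign. A given point of $\tP^{-1}(x)$ lies in $\M(x,\omega_0)$, for some $\omega_0\in C_x$. The class $\omega$ is positive on all curves, since $\omega_0$ is, and so it is K\"ahler \cite{Bo}. By (\ref{eq-degree}), stability for $\omega$ and for $\omega_0$ are equivalent.
\end{proof}

\begin{prop}\label{prop-trivialization}
Let $(x_0,W_0)\in\fB$. There is a homeomorphism $\Phi$ over $\fB$, from an open subset of $\fK$ onto an open subset of $\fB\times\M(x_0,W_0)$, with the following properties.
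\begin{enumerate}
\item\label{triv-local}
Its domain and its image contain the whole fibers over $(x_0,W_0)$.
\item\label{triv-global}
If $W_0$ is generic, they contain the whole fibers over a set $\fB'\subset\fB$ whose complement is a countable union of closed submanifolds of real codimension $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose an orthonormal basis $e_1,e_2,e_3$ of $W_0$, consisting of generic vectors if $W_0$ is generic. Every $W\in Gr$ is the graph of a linear map $\phi:W_0\rightarrow V\cap W_0^\perp$ of operator norm less than $1$. Set $e_i':=e_i+\phi(e_i)$ and
\[
\begin{array}{lll}
W_3:=\langle e_1',e_2',e_3'\rangle=W,\quad&W_2:=\langle e_1',e_2',e_3\rangle,\quad&W_1:=\langle e_1',e_2,e_3\rangle,\\[2pt]
x_3:=\langle e_1',e_2'\rangle,&x_2:=\langle e_1',e_3\rangle,&x_1:=\langle e_2,e_3\rangle.
\end{array}
\]
Each $W_j$ is positive definite, being the graph of the composition of $\phi$ with an orthogonal projection. The oriented plane $x_j$ lies in both $W_j$ and $W_{j-1}$.

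Given $z\in\M(x,W)$, set $z_4:=z$ and $z_j:=\tau(z_{j+1},W_j,x_j)$, for $j=3,2,1,0$. This makes sense as long as $z_j\in\M(x_j,W_{j-1})$ for $j=3,2,1$. By Proposition \ref{prop-continuity} this is an open condition, and
\[
\Phi(z,W):=((x,W),z_0)
\]
is continuous. The same steps in reverse order define a continuous map on an open subset of $\fB\times\M(x_0,W_0)$. It is the inverse of $\Phi$, by (\ref{eq-groupoid}). If $W=W_0$, then all the $W_j$ coincide and there is no condition. This proves (\ref{triv-local}).

There is no condition either if $x_1$, $x_2$, and $x_3$ are generic, by Lemma \ref{lem-no-walls}. Assume that $W_0$ is generic. Then $x_1$ and $x_2$ are always generic, as they contain $e_3$. The plane $x_3$ is orthogonal to a class $\lambda\in\Lambda\setminus V^\perp$, if and only if
\[
(\lambda,\phi(e_i))=-(\lambda,e_i),\qquad i=1,2.
\]
If $\lambda$ is orthogonal to $V\cap W_0^\perp$, there is no solution, since $e_1$ is generic. Otherwise the solutions $\phi$ form an affine subspace of codimension $2$. This proves (\ref{triv-global}).
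\end{proof}

The set $\fB'$ meets every connected open subset of $\fB$ in a dense connected set, by general position.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-main}.}
\underline{Step 1:} Local structure.
Let $z\in\M(x_0,W_0)$. By Proposition \ref{prop-trivialization} (\ref{triv-local}), the point $(z,W_0)$ has a neighborhood in $\fK$ homeomorphic over $\fB$ to $O\times O'$, where $O\subset\fB$ and $O'\subset\M(x_0,W_0)$ are open and connected. Restricting to a local section of $\fB\rightarrow\Omega_V$ through $(x_0,W_0)$, we get a product neighborhood of $z$ in $\tfM_\Lambda^0$ over $\Omega_V$.

\underline{Step 2:} Connectedness.
Let $W_0$ be generic, and let $\fK'$ be the preimage of $\fB'$ in $\fK$. By Proposition \ref{prop-trivialization} (\ref{triv-global}),
\begin{equation}\label{eq-product}
\fK'\ \cong\ \fB'\times\M(x_0,W_0).
\end{equation}
The set $\fK'$ meets each of the neighborhoods $O\times O'$ of Step 1 in the dense connected set $(O\cap\fB')\times O'$. If $\fK'$ were the disjoint union of two non-empty relatively open sets, their closures would thus be disjoint and would cover $\fK$. But $\fK$ is connected. Hence $\fK'$ is non-empty and connected, and so is $\M(x_0,W_0)$, by (\ref{eq-product}).

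The sets $\fB'$ associated to two generic pairs intersect, so the two spaces $\M(x_0,W_0)$ are homeomorphic. Every $x\in\Omega_V$ lies in a generic $W$, so $\tP$ is surjective. We have proved part (\ref{main-surjective}) and the first sentence of part (\ref{main-connected}). Part (\ref{main-fiber}) follows from Lemma \ref{lem-no-walls}.

\underline{Step 3:} Irreducible components.
Let $R\subset\tfM^0_\Lambda$ be the set of points near which the fiber of $\tP$ is a topological manifold. By Step 1, $R$ is open and is itself a topological manifold. Let $Y$ be $\tfM_\Lambda^0$ or $\M(x_0,W_0)$. The singular locus of $Y$ has topological codimension $\geq2$ in $R\cap Y$. The complement of $R$ has topological codimension $\geq2$ in the smooth locus of $Y$, since in a product neighborhood it is contained in the product of the base with the singular locus of one fiber. Removing a closed set of codimension $\geq2$ from a connected manifold leaves a dense connected set \cite[Ch. IV]{HW}. So the irreducible components of $Y$ are the closures of the connected components of $R\cap Y$.

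Let $R^0$ be a connected component of $R$. The transport $\tau$ preserves $R$, as it consists of homeomorphisms between open subsets of fibers. It preserves $R^0$, by continuity. The preimage of $R^0$ in $\fK$ is connected, by Lemma \ref{lem-hausdorff}. Step 2 applies to this preimage and shows that $R^0\cap\M(x_0,W_0)$ is non-empty and connected. In a product neighborhood with connected base, $R^0$ is the product of the base with a subset of the fiber. Hence taking its closure commutes with restriction to $\M(x_0,W_0)$. This completes the proof of part (\ref{main-connected}).

\underline{Step 4:}
Fix $x\in\Omega_V$. Call two germs at $x$ of continuous sections of $\tP$ equivalent, if their values lie in the same connected component of the fiber, for all nearby periods. By Step 1, there is a germ through every point of $\tP^{-1}(x)$, all germs through one point are equivalent, and their class is locally constant along the fiber. So germs through the same connected component are equivalent. It follows that the image in $\fS^0$ of every local section is open, and that $\fS^0\rightarrow\Omega_V$ is a local homeomorphism. Any two of its local sections agree at the generic periods in their common domain, by part (\ref{main-fiber}), and these periods are dense. This proves part (\ref{main-inseparable}). \qed

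\medskip
\noindent{\bf Proof of Corollary \ref{cor-rigid}.}
Since $\fK$ is open, every finite subset of a space $\M(x,\omega)$ lies in $\M(x,\omega')$, for some generic $(x,\omega')$. One generic space therefore has an isolated point. It is connected, so it is a point, and so are all the generic spaces. Hence every $\M(x,\omega)$ has at most one point, the fibers of $\tP$ are discrete, and $\tfM_\Lambda^0=\fS^0$. A holomorphic local homeomorphism from a reduced complex space to a manifold is a local isomorphism. The rest is Theorem \ref{thm-main}. \qed

\medskip
An ample class need not be generic in our sense. The usual wall and chamber argument extends the theorem to such classes.

\begin{prop}\label{prop-walls}
There is a constant $N$, depending only on $\tfM_\Lambda^0$, with the following property. Let $\omega\in C_x$ be a K\"ahler class of a marked pair in $\fM_\Lambda^0$ with period $x\in\Omega_V$. Assume that $\omega$ is not orthogonal to any $\lambda\in\Lambda^{1,1}(x)\setminus V^\perp$ with $(\lambda,\lambda)\geq-N$. Then the conclusions of Theorem \ref{thm-main} (\ref{main-connected}) hold for $\M(x,\omega)$.
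\end{prop}

\begin{proof}
Suppose that $F$ is stable at one end $\omega_0$ of a segment of K\"ahler classes in $C_x$, but not at the other. At the first point $\omega'$ where stability fails, $F$ is semistable. Rescale so that $(\omega',\omega')=1$. Let $G_1,G_2,\dots$ be the factors of a Jordan-H\"older filtration, with $G_1\subset F$. The form $Q(\xi):=-\int\xi^2(\tilde\omega')^{m-2}$ is positive definite on primitive real $(1,1)$-classes. Bogomolov's inequality holds for each $G_j$, by Theorem \ref{thm-BS} (\ref{BS-existence}). Summing over $j$, we get
\[
\sum_j\frac{Q(c_1(G_j))}{{\rm rank}(G_j)}\ \leq\ \frac1r\int c_2(E)(\tilde\omega')^{m-2}.
\]
Write $rc_1(G_1)=(\lambda_1,\dots,\lambda_d)$ and set $\lambda:=\sum\lambda_i\in\Lambda^{1,1}(x)$. The inequality bounds $|(\lambda,\lambda)|$ by a constant $N$. The constant may be chosen independently of $(x,\omega')$, because the group generated by $\so(V)$ acts by ring automorphisms, fixes $c_2(E)$, and is transitive on $\fB$. By (\ref{eq-degree}), $(\lambda,\omega')=0$ and $(\lambda,\omega_0)<0$. So the segment meets one of the hyperplanes $\lambda^\perp$ in the statement.

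These hyperplanes are locally finite in $C_x$. Hence $\omega$ has a convex neighborhood of K\"ahler classes meeting none of them, and $\M(x,\omega)=\M(x,\omega_1)$ for a generic $\omega_1$ in that neighborhood.
\end{proof}

\end{document}
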